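\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak{S}}
\newcommand{\RC}{\mathcal{RC}}
\newcommand{\maxd}{\mathfrak{m}}
\newcommand{\wtt}{\mathtt{wt}}
\newcommand{\clp}{\mathtt{clip}}
\newcommand{\trm}{\mathtt{trim}}
\newcommand{\zeromap}{\mathcal{Z}}
\newcommand{\shup}{{\uparrow}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[The Littlewood--Richardson rule for the dual Schubert basis]
{A short proof of the Littlewood--Richardson rule for the dual Schubert basis}
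\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuel proved that the structure constants of the dual Schubert basis, which are the coefficients for splitting a Schubert polynomial across two blocks of variables, count RC graphs with a prescribed clip and a prescribed trim. We give a short proof of this rule, for the same maps and for every choice of the prescribed graphs. The moves of a Little bump form a finite directed graph whose degrees can be read from a single pair of pipes. This graph is a union of paths and cycles, and one induction then gives the rule. About Schubert polynomials we use only the RC graph formula and the fact that they form a basis. Bumpless pipe dreams, the Gao--Huang bijection, and the rules of Monk and Pieri are not needed.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert polynomials $\sch_w$ for which $w$ has no descent beyond $n$ are a $\ZZ$-basis of $\ZZ[x_1,\ldots,x_n]$. Cutting the variables into two consecutive blocks therefore expands $\sch_w(x_1,\ldots,x_{p+q})$ uniquely in the products $\sch_u(x_1,\ldots,x_p)\,\sch_v(x_{p+1},\ldots,x_{p+q})$. The coefficients have long been known to be nonnegative \cite[(4.19)]{Mac}, and Bergeron and Sottile identified them with certain Schubert structure constants \cite{BS}. Samuel \cite{Sam} recently made them the structure constants of an algebra, and proved a rule that computes them by cutting RC graphs in two. This paper gives a short, self-contained proof of his rule.

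\subsection*{The dual Schubert basis}

Let $\mathcal D$ be the free abelian group on the weak compositions $[a]$ of all lengths, with concatenation as the product. Pair its length $n$ part with $\ZZ[x_1,\ldots,x_n]$ by $\langle[a],x^b\rangle=\delta_{a,b}$. The algebra $\mathcal D$ is the graded dual of the Schubert bialgebra of \cite{Sam}. Write $\maxd(w)$ for the last descent of $w\in S_\infty$, with $\maxd(\mathrm{id})=0$. The \emph{dual Schubert basis} consists of the elements $\Xi_w^n$ of length $n\geq\maxd(w)$ that are dual to the polynomials $\sch_w(x_1,\ldots,x_n)$. Its structure constants are defined by
\[
\Xi_u^p\cdot\Xi_v^q=\sum_{\maxd(w)\leq p+q} d_{u,v}^w(p,q)\,\Xi_w^{p+q},
\]
and we set $d_{u,v}^w(p,q)=0$ if $\maxd(w)>p+q$.

\subsection*{The Littlewood--Richardson rule}

Let $\RC_n(w)$ be the set of bounded RC graphs of height $n$ with permutation $w$. A graph $R$ of height $p+q$ determines a graph $\clp^p(R)$ of height $p$ and a graph $\trm^p(R)$ of height $q$. The second consists of the bottom $q$ rows. The first is obtained from the top $p$ rows by applying Little bumps until no descent beyond $p$ remains. The definitions are in \S\ref{section:rc}.

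\begin{theorem}[LR rule for the dual Schubert basis, {\cite[Theorem~1.1]{Sam}}]\label{theorem:LR}
Let $p,q\geq0$ and $u,v,w\in S_\infty$, with $\maxd(u)\leq p$ and $\maxd(v)\leq q$. For every $U\in\RC_p(u)$ and every $V\in\RC_q(v)$,
\[
d_{u,v}^w(p,q)=\#\{R\in\RC_{p+q}(w):\ \clp^p(R)=U,\ \trm^p(R)=V\}.
\]
In particular $d_{u,v}^w(p,q)\geq0$.
\end{theorem}

The point to be proved is that the count depends on $U$ only through $u$. This property passes through compositions of maps, so it can be checked one bump at a time. We never need to know whether two different sequences of bumps can end at the same permutation. For a single bump it follows from one observation: if two pipes cross twice, then each of them is horizontal at one crossing and vertical at the other.

\subsection*{Relation to earlier work}

The proof in \cite[\S4]{Sam} groups all bumps at a given descent into one map $\zeromap$ and shows that $\zeromap$ is a bijection. Injectivity is proved by induction on the height, using a lemma on Bruhat chains, a consequence of the Pieri formula, and the commutation of $\zeromap$ with trimming. That commutation is obtained by passing to bumpless pipe dreams, through the Gao--Huang bijection and its compatibility with the Monk bijections \cite{GH,Hua}. Surjectivity follows by counting. Our proof bypasses all of these steps, and the bijectivity of $\zeromap$ comes out afterwards as a corollary. We keep from \cite{Sam} the definitions and the closing comparison of two expansions of $\sch_w$. We do not revisit the associativity of the product on RC graphs, or the key, forest and slide rules of \cite{Sam}; Theorem~\ref{theorem:LR} does not depend on them.

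That a single bump is a bijection (Proposition~\ref{proposition:step}) is a known statement. It is a case of the transition bijection of Billey, Holroyd and Young \cite[\S3]{BHY}, who credit essentially the same construction to Buch \cite{Knu}, and Samuel also recognizes each bump as an inverse Monk move. Related algorithms go back to Bergeron and Billey \cite{BB} and Little \cite{Lit}. In \cite{BHY} the bijection is derived from a bumping algorithm on pairs of words and from Little's analysis of its reversibility. We prove it from scratch by counting degrees, which needs neither an inverse algorithm nor a separate proof that the bump terminates. The idea of viewing bumps as walks in a finite directed graph is due to Lam and Shimozono \cite{LaSh}, who used it for affine reduced words. The idea of following one pipe appears in Huang's Monk bijection \cite{Hua}. Finally, the tree on which we induct is the transition tree of Lascoux and Sch\"utzenberger \cite{LS}, truncated as by Knutson and Yong \cite{KY}; see also Assaf \cite{Ass}.

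\subsection*{Outline of the paper}

Section~\ref{section:rc} defines RC graphs and the maps $\zeromap$, $\clp^p$ and $\trm^p$. Section~\ref{section:step} analyzes a single bump. Section~\ref{section:proof} proves Theorem~\ref{theorem:LR} and deduces the bijectivity of $\zeromap$.

\section{Bounded RC graphs}\label{section:rc}

\subsection{Some preliminaries}

We write $t_{ab}=t_{ba}$ for a transposition, $s_a=t_{a,a+1}$, $\ell$ for the length, and $\shup^pv=1^p\times v$. Recall that for $a<b$ we have $\ell(wt_{ab})>\ell(w)$ exactly when $w(a)<w(b)$. In that case $\ell(wt_{ab})=\ell(w)+1$ exactly when no $j$ with $a<j<b$ has $w(a)<w(j)<w(b)$. We call this the \emph{cover criterion}.

\begin{definition}[RC graphs]
A \emph{diagram} is a finite set $X$ of cells $(i,j)$, $i,j\geq1$, in matrix coordinates. Its \emph{word} lists the numbers $i+j-1$, row by row from the top and from right to left in each row. Its permutation $w_X$ is the corresponding product of the $s_{i+j-1}$, and its weight $\wtt(X)$ lists the sizes of its rows. We call $X$ an \emph{RC graph} if $|X|=\ell(w_X)$.

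Let $\RC_{\leq p}(w)$ be the finite set of RC graphs with permutation $w$ that lie in rows $1,\ldots,p$. The set of \emph{bounded} RC graphs of height $n$ and permutation $w$ is $\RC_n(w)=\RC_{\leq n}(w)$ if $\maxd(w)\leq n$, and is empty otherwise.
\end{definition}

We quote two classical facts. The $\sch_w$ with $\maxd(w)\leq n$ are a basis of $\ZZ[x_1,\ldots,x_n]$ \cite[Chapter~IV]{Mac}, and for these $w$ we have \cite{BJS,FS,BB}
\begin{equation}\label{eq:bjs}
\sch_w(x_1,\ldots,x_n)=\sum_{R\in\RC_n(w)}x^{\wtt(R)}.
\end{equation}

\subsection{Pipes and roots}

Given a diagram $X$, draw a \emph{crossing} in each cell of $X$. In every other cell draw an \emph{elbow}, joining west to north and south to east. Pipe $a$ starts at the left end of row $a$, travels north and east, and leaves at the top of column $w_X(a)$. A cell has \emph{root} $(a,b)$ if pipe $a$ enters it from the west and pipe $b$ from the south. Two standard facts can be read from the picture.

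\begin{itemize}
\item[(P1)] Adding or deleting a crossing at a cell $c$ with root $(a,b)$ makes pipes $a$ and $b$ exchange their routes after $c$. So it multiplies $w_X$ on the right by $t_{ab}$. It changes neither the root of $c$ nor the set of other cells in which pipes $a$ and $b$ cross each other.
\item[(P2)] If $a<b$, then pipe $a$ starts on the northwest side of pipe $b$, and the two change sides exactly when they cross. So their successive crossings have roots $(a,b),(b,a),(a,b),\ldots$, and the number of these crossings is odd exactly when $w_X(a)>w_X(b)$. Hence $X$ is an RC graph if and only if no two pipes cross twice. In that case the roots of its crossings are the inversions of $w_X$, each occurring once.
\end{itemize}

\subsection{Clipping and trimming}

The following are the definitions of \cite[\S\S4.3--4.4]{Sam}. That the procedures can be carried out and terminate is proved in Proposition~\ref{proposition:step} and Lemma~\ref{lemma:fibers}.

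\begin{definition}[The bump $\tau$]\label{definition:bump}
To \emph{push} a crossing is to move it to the nearest elbow on its left in the same row. Let $T$ be an RC graph with permutation $z\neq\mathrm{id}$ that lies above row $n=\maxd(z)$, and let $s=\max\{j>n:z(j)<z(n)\}$. Push the crossing of $T$ with root $(n,s)$. As long as the result is not an RC graph, take the two pipes through the crossing just placed and push their other crossing. The RC graph finally reached is $\tau(T)$.
\end{definition}

\begin{definition}[The maps $\zeromap$, $\clp^p$, $\trm^p$]\label{definition:clip}
Let $R$ be a bounded RC graph of height $n$.
\begin{enumerate}
\item If $n\geq1$ and row $n$ is empty, apply $\tau$ as long as the last descent equals $n$, and then discard row $n$. The result, of height $n-1$, is $\zeromap(R)$.
\item For $0\leq p\leq n$, let $T$ be the part of $R$ in rows $1,\ldots,p$, regarded as having height $h=\max(p,\maxd(w_T))$. Then $\clp^p(R)=\zeromap^{h-p}(T)$. This depends only on $T$, and we also write it as $\clp^p(T)$.
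\item For $0\leq p\leq n$, $\trm^p(R)=\{(i-p,j):(i,j)\in R,\ i>p\}$, of height $n-p$.
\end{enumerate}
\end{definition}

The RC graph $V=\trm^p(R)$ is bounded. Indeed, if pipes $a$ and $a+1$ cross in $V$, then pipes $p+a$ and $p+a+1$ cross in $R$, so $p+a\leq n$ by (P2).

\section{The transition step}\label{section:step}

Throughout this section, fix $p\geq0$ and a permutation $z$ with $n=\maxd(z)>p$. Let $s$ be as in Definition~\ref{definition:bump}, and put
\[
\pi=zt_{ns},\qquad C(z)=\{\pi t_{kn}:\ k<n,\ \ell(\pi t_{kn})=\ell(z)\}.
\]
We call the elements of $C(z)$ the \emph{children} of $z$.

\subsection{The step on permutations}

\begin{lemma}\label{lemma:perm}
We have $\ell(\pi)=\ell(z)-1$, and $k=s$ is the only index $k>n$ with $\ell(\pi t_{nk})=\ell(z)$. Every child $z'=\pi t_{kn}$ satisfies $\maxd(z')\leq n$ and
\begin{equation}\label{eq:values}
z'(n)=z(k)<z'(k)<z(n).
\end{equation}
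\end{lemma}
\begin{proof}
We have $z(n+1)<\cdots<z(s)<z(n)<z(s+1)<\cdots$. So $\pi$ is increasing after position $n$, and $s$ is the first position after $n$ whose value exceeds $\pi(n)$. The cover criterion gives the first sentence. A child agrees with $\pi$ after position $n$, so $\maxd(z')\leq n$. Finally, \eqref{eq:values} says that $\pi(k)<\pi(n)<\pi(s)$, which holds because $\pi t_{kn}$ and $\pi t_{ns}$ are longer than $\pi$.
\end{proof}

\subsection{The step on RC graphs}

\begin{proposition}[One bump is a bijection]\label{proposition:step}
The bump is defined on all of $\RC_{\leq p}(z)$ and is a weight-preserving bijection
\[
\tau:\RC_{\leq p}(z)\longrightarrow\bigsqcup_{z'\in C(z)}\RC_{\leq p}(z').
\]
\end{proposition}
\begin{proof}
We construct a finite directed graph $G$.

\emph{Vertices.} A vertex is a diagram $X$ in rows $1,\ldots,p$, with $|X|=\ell(z)$, such that for some $k\neq n$ we have $w_X=\pi t_{nk}$ and pipes $n$ and $k$ cross. The index $k$ is determined by $w_X$. Call the crossings of pipe $n$ with pipe $k$ \emph{active}.

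By (P1), deleting an active crossing $c$ leaves a diagram $D$ with permutation $\pi$ and $\ell(\pi)$ crossings. Thus $D\in\RC_{\leq p}(\pi)$, and $c$ is an elbow of $D$ on pipe $n$, with the same root as in $X$. Conversely, if $D\in\RC_{\leq p}(\pi)$ and $c$ is an elbow on pipe $n$ in rows $1,\ldots,p$, then $D\cup\{c\}$ is a vertex in which $c$ is active. In particular there are finitely many vertices.

\emph{Edges.} Let $D\in\RC_{\leq p}(\pi)$ and $1\leq i\leq p$. Since $n>p$, pipe $n$ of $D$ enters row $i$ from the south. Either it goes straight up through a crossing, or it turns east at an elbow $c'$ and then north at the next elbow $c$. In the second case draw an edge
\[
D\cup\{c\}\longrightarrow D\cup\{c'\}.
\]
This edge is the push of $c$. Pipe $n$ enters $c$ from the west and $c'$ from the south, and it meets no other elbow in row $i$. So the edges leaving a vertex correspond bijectively to its active crossings with root $(n,k)$, and the edges entering it to its active crossings with root $(k,n)$.

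\emph{Degrees.} Deleting an active crossing from a vertex $X$ leaves an RC graph. By (P1) and (P2), $X$ therefore has one or two active crossings.

If it has two, then $X$ is not an RC graph, and by (P2) their roots are $(n,k)$ and $(k,n)$ in some order. So one edge enters $X$ and one leaves.

If it has only one, say $c$, then pipes $n$ and $k$ do not cross in $X\setminus\{c\}$. Hence $\ell(w_X)>\ell(\pi)=|X|-1$, and $X$ is an RC graph. If $k>n$, then $c$ has root $(n,k)$, so $X$ is a source with one edge, and $w_X=z$ by Lemma~\ref{lemma:perm}. If $k<n$, then $c$ has root $(k,n)$, so $X$ is a sink with one edge, and $w_X\in C(z)$.

Conversely, an RC graph in rows $1,\ldots,p$ whose permutation is $z$ or a child of $z$ is a vertex with one active crossing, by (P2). So the sources and the sinks of $G$ are exactly the two sets in the statement.

\emph{Paths.} A finite directed graph with these degrees is a disjoint union of paths and cycles, and its paths match the sources with the sinks. The path from a source $T$ begins by pushing the crossing with root $(n,s)$. At each interior vertex the crossing just placed is active, and the path goes on by pushing the other active crossing. It stops at the first RC graph it meets. This is the computation of $\tau(T)$. Pushes stay within rows, so the weight is preserved.
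\end{proof}

\begin{remark}
The proof shows that a pushed crossing always has an elbow on its left, so the convention of \cite{Sam} for crossings that have none is never invoked. It also shows that, at an interior vertex, deleting the crossing to be pushed next leaves a reduced word. This is how that crossing is singled out when the bump is defined on words \cite{Lit,Sam}.
\end{remark}

\begin{example}\label{example:graph}
We denote a diagram by its word, with a bar between rows $1$ and $2$. Let $p=2$ and $z=1432$. Then $n=3$, $s=4$, $\pi=1423$ and $C(z)=\{2413\}$. The graph $G$ consists of the two paths
\[
(3\,2\mid3)\longrightarrow(3\,2\mid2)\longrightarrow(3\,1\mid2),\qquad\qquad
(2\mid3\,2)\longrightarrow(1\mid3\,2).
\]
The first is the bump drawn in \cite[\S4.3]{Sam}. At its middle vertex, pipes $2$ and $3$ cross twice.
\end{example}

\section{Proof of the Littlewood--Richardson rule}\label{section:proof}

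\subsection{The fibers of the clip}

By Lemma~\ref{lemma:perm}, passing from $z$ to a child strictly decreases the pair of positive integers $\bigl(\maxd(z),z(\maxd(z))\bigr)$ in lexicographic order. We may therefore induct from children to parents, and define
\[
N_p(z,u)=\begin{cases}\delta_{z,u}&\text{if }\maxd(z)\leq p,\\[2pt] \sum_{z'\in C(z)}N_p(z',u)&\text{if }\maxd(z)>p.\end{cases}
\]
This is the number of leaves labeled $u$ in the tree of descendants of $z$, where each branch is stopped as soon as the last descent is at most $p$.

\begin{lemma}[Constant fibers]\label{lemma:fibers}
For every $z\in S_\infty$, the map $\clp^p$ sends $\RC_{\leq p}(z)$ to bounded RC graphs of height $p$ and preserves weights. For $U\in\RC_p(u)$,
\[
\#\{T\in\RC_{\leq p}(z):\clp^p(T)=U\}=N_p(z,u).
\]
\end{lemma}
\begin{proof}
A bump keeps the crossings in rows $1,\ldots,p$ and does not increase the last descent. So Definition~\ref{definition:clip} says that $\clp^p(T)$ is computed by applying $\tau$ until the last descent is at most $p$.

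If $\maxd(z)\leq p$, then $\clp^p$ is the identity on $\RC_{\leq p}(z)=\RC_p(z)$, and the claims hold. Otherwise $\clp^p(T)=\clp^p(\tau(T))$. By Proposition~\ref{proposition:step} and induction, the computation terminates and preserves weights, and $U$ has $\sum_{z'\in C(z)}N_p(z',u)=N_p(z,u)$ preimages.
\end{proof}

\subsection{Counting the RC graphs}

\begin{proof}[Proof of Theorem~\ref{theorem:LR}]
If $\maxd(w)>p+q$, both sides are zero. Fix $w$ with $\maxd(w)\leq p+q$, and let $u,v,U,V$ vary as in the theorem. Put $z_v=w(\shup^pv)^{-1}$ and
\[
m_{u,v}=\begin{cases}N_p(z_v,u)&\text{if }\ell(z_v)+\ell(v)=\ell(w),\\ 0&\text{otherwise.}\end{cases}
\]

Let $R$ be the union of a diagram $T$ in rows $1,\ldots,p$ and a copy of $V$ moved down by $p$ rows. Then $w_R=w_T\cdot\shup^pv$ and $|R|=|T|+\ell(v)$. So $R\in\RC_{p+q}(w)$ if and only if $\ell(z_v)+\ell(v)=\ell(w)$ and $T\in\RC_{\leq p}(z_v)$. By Lemma~\ref{lemma:fibers},
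\[
\#\{R\in\RC_{p+q}(w):\ \clp^p(R)=U,\ \trm^p(R)=V\}=m_{u,v}.
\]

The weight of $R$ is the concatenation of the weights of $\clp^p(R)$ and $\trm^p(R)$. Grouping the terms of \eqref{eq:bjs} by this pair of graphs, and applying \eqref{eq:bjs} to each of them, gives
\[
\sch_w(x_1,\ldots,x_{p+q})=\sum_{u,v}m_{u,v}\,\sch_u(x_1,\ldots,x_p)\,\sch_v(x_{p+1},\ldots,x_{p+q}).
\]
For $\alpha,\beta\in\mathcal D$ of lengths $p,q$ we have
\[
\bigl\langle\alpha\cdot\beta,\ f(x_1,\ldots,x_p)\,g(x_{p+1},\ldots,x_{p+q})\bigr\rangle=\langle\alpha,f\rangle\langle\beta,g\rangle,
\]
since this holds for compositions and monomials. Hence $d_{u,v}^w(p,q)=\langle\Xi_u^p\cdot\Xi_v^q,\sch_w\rangle=m_{u,v}$.
\end{proof}

\begin{example}[A coefficient equal to $2$]
Let $p=2$, $q=6$, $w=s_2s_4s_6s_8$, $u=2413$ and $v=s_6$, so that $z_v=s_2s_4s_6$. Take $U=(3\,1\mid2)$ and any of the six graphs $V\in\RC_6(v)$. Three elements of $\RC_{\leq2}(z_v)$ have the weight of $U$, and $\tau$ acts on them as follows:
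\begin{align*}
(4\,2\mid6)&\mapsto(4\,2\mid5)\mapsto(3\,2\mid4)\mapsto(3\,2\mid3)\mapsto(3\,1\mid2),\\
(6\,2\mid4)&\mapsto(5\,2\mid4)\mapsto(4\,2\mid3)\mapsto(3\,2\mid3)\mapsto(3\,1\mid2),\\
(6\,4\mid2)&\mapsto(5\,4\mid2)\mapsto(4\,3\mid2).
\end{align*}
Two of them clip to $U$, so $d_{u,v}^w(2,6)=2$. This agrees with
\[
\sch_{z_v}(x_1,x_2,0,\ldots,0)=(x_1+x_2)^3=\sch_{15234}+2\,\sch_{2413}.
\]
\end{example}

\subsection{A consequence for the map $\zeromap$}

The proof is complete, and it did not use the bijectivity of $\zeromap$. We now recover that result, on which the original proof rests.

\begin{corollary}[{\cite[Theorem~4.3]{Sam}}]
Let $n\geq1$ and $\maxd(w)\leq n$. Then $\zeromap$ is a weight-preserving bijection from the set of $R\in\RC_n(w)$ with empty last row onto $\bigsqcup_u\RC_{n-1}(u)$, where $u$ runs over the permutations such that $\sch_u$ occurs in the Schubert expansion of $\sch_w(x_1,\ldots,x_{n-1},0)$.
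\end{corollary}
\begin{proof}
The domain is $\RC_{\leq n-1}(w)$, and on it $\zeromap=\clp^{n-1}$. By Lemma~\ref{lemma:fibers} and \eqref{eq:bjs}, the coefficient of $\sch_u$ is $N_{n-1}(w,u)$. So it suffices to show that at most one branch of the tree leads from $w$ to $u$.

Each step $z\mapsto zt_{ns}t_{kn}$ on such a branch changes exactly one position $k<n$. By \eqref{eq:values} the value in position $n$ strictly decreases, and after this step it stays below the value in position $k$. Hence $k$ is never used again, as is also noted in \cite[\S4]{Ass}. The indices $k$ that are used are therefore the positions less than $n$ where $u$ and $w$ differ. The corresponding values $w(k)$ are moved into position $n$ one after another, so they are used in decreasing order. Thus $u$ determines the branch.
\end{proof}

\section*{Notation and conventions}

\begin{description}
\item[$\maxd(w)$] The last descent of $w$.
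\item[$w_X$, $\wtt(X)$] The permutation and the row weight of a diagram $X$.
\item[$\RC_{\leq p}(w)$] The RC graphs of $w$ in rows $1,\ldots,p$, with no condition on descents.
\item[$\RC_n(w)$] The bounded RC graphs of $w$ of height $n$.
\item[$\tau$] One Little bump at the last descent (Definition~\ref{definition:bump}).
\item[$C(z)$, $N_p(z,u)$] The children of $z$ (\S\ref{section:step}) and the leaf count (\S\ref{section:proof}).
\end{description}

\end{document}
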